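# A short proof that harmonic maps pull back convex functions on metric spaces to subharmonic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lavenant, Monsaingeon, Tamanini and Vorotnikov proved that if $u$ is an energy-minimizing map into a complete metric space and $E$ generates an $\mathrm{EVI}_0$ gradient flow, then $E\circ u$ is subharmonic, with a Green inequality up to the boundary for $L^1$ data. We give a short proof of their theorem at full strength. We stop the gradient flow at a time that depends on the value of $E$ it has reached. This replaces the lower semicontinuous function $E$ by a globally Lipschitz one, and the ordinary Green formula in $H^1$ then applies.

## 1. Introduction

### Setting and statement

Let $\Omega\subset\mathbb R^n$ be a bounded $C^{2,\alpha}$ domain, with outer unit normal $\nu$ and surface measure $\sigma$. Let $(X,d)$ be a complete metric space. Let $E:X\to(-\infty,+\infty]$ be lower semicontinuous and not identically $+\infty$. We do not assume that $E$ is bounded below.

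We assume that $E$ *generates an $\mathrm{EVI}_0$ gradient flow*. This means that for each $a\in X$ there is a curve $t\mapsto S_ta$, continuous on $[0,\infty)$ and locally absolutely continuous on $(0,\infty)$, such that $S_0a=a$ and
$$
\frac12\frac{\mathrm d}{\mathrm dt}\,d^2(S_ta,b)+E(S_ta)\le E(b)\qquad\text{for every }b\in X\text{ and a.e. }t>0. \tag{EVI}
$$

The space $L^2(\Omega,X)$ consists of the Borel maps $u$ with essentially separable range such that $d(u,b)\in L^2(\Omega)$ for $b\in X$. Its distance is $\|d(u,v)\|_{L^2}$. The Korevaar–Schoen energy is
$$
\operatorname{Dir}(u)=\lim_{\varepsilon\to0}\frac12\iint_{\Omega\times\Omega}d^2(u(x),u(y))\,\mathrm d\mu_\varepsilon,
\qquad
\mathrm d\mu_\varepsilon=\frac{\mathbf 1_{|x-y|\le\varepsilon}}{c_n\,\varepsilon^{n+2}}\,\mathrm dx\,\mathrm dy,
$$
where $c_n=\frac1n\int_{B_1}|z|^2\,\mathrm dz$. The limit exists in $[0,\infty]$ and agrees with the energy of [KS], up to normalization [Ch, Theorems 3 and 4].

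The maps of finite energy form $H^1(\Omega,X)$. Each has a trace $u^b\in L^2(\partial\Omega,X)$. We call $u\in H^1(\Omega,X)$ *harmonic* if it minimizes $\operatorname{Dir}$ among the maps with the same trace.

**Theorem** ([LMTV, Theorem 2.4]). *Let $u\in H^1(\Omega,X)$ be harmonic, with $E(u^b)\in L^1(\partial\Omega)$. Then $E(u)\in L^1(\Omega)$, and*
$$
\int_\Omega(-\Delta\varphi)\,E(u)\,\mathrm dx\le\int_{\partial\Omega}(-\partial_\nu\varphi)\,E(u^b)\,\mathrm d\sigma \tag{1}
$$
*for every $\varphi\in C^2(\overline\Omega)$ with $\varphi\ge0$ and $\varphi|_{\partial\Omega}=0$. In particular, $E(u)$ is subharmonic in the sense of distributions.*

### Previous results

Subharmonicity of $E(u)$ is classical for smooth maps between Riemannian manifolds; see Ishihara [Is]. Fuglede [Fu] proved it for continuous convex functions on nonpositively curved spaces. Lytchak and Stadler [LS] gave a short gradient-flow proof of the interior statement for *Lipschitz* convex functions on $\mathrm{CAT}(\kappa)$ spaces. They noted that their argument needs only the existence and contraction properties of the flow.

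For the entropy on the Wasserstein space, which is discontinuous and takes the value $+\infty$, the statement was conjectured by Brenier [Br]. Lavenant [La] proved it for at least one minimizer with given boundary values.

The theorem above is due to Lavenant, Monsaingeon, Tamanini and Vorotnikov [LMTV]. To my knowledge, theirs is the only previous proof in this generality.

### What is new

The contribution of this note is a simpler proof. As in [LS] and [LMTV], and in [BM, MTV] for curves, we vary $u$ by running the flow for a time $t(x)\ge0$. Formally, $v=S_tu$ and $f=E(v)$ satisfy
$$
\operatorname{Dir}(v)+\int_\Omega\nabla t\cdot\nabla f\le\operatorname{Dir}(u).
$$
One would like to take $t=\lambda\varphi$, integrate by parts, and let $\lambda\to0$. The difficulty is that $E$ is only lower semicontinuous, so $f$ has no evident gradient or trace.

In [LMTV] the time is $t=\lambda\varphi+\delta$. Estimates on the metric slope and on the speed of the flow, together with Hajłasz's description of Sobolev maps, show that $f\in W^{1,1}$. A further argument identifies its trace (Lemma 4.2 there). An $L^1$-differentiability theorem of Spector is then used to obtain the term $\int\nabla t\cdot\nabla f$ from its nonlocal approximations (Lemma A.1 there).

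We instead define the time implicitly, essentially by
$$
t=r+\delta\,E(S_tu),
$$
with $r$ close to $\lambda\varphi$. Then $\nabla t\cdot\nabla f=\nabla r\cdot\nabla f+\delta|\nabla f|^2$, so the energy inequality itself controls $f$. In fact, $v$ and $f$ become globally Lipschitz functions of $(u,r)$, and none of the tools in the preceding paragraph is needed. A single inequality then gives both the integrability of $E(u)$ and (1).

Stopping a gradient flow on a level set goes back to Sharafutdinov [Sh]; see Sturm [St, Appendix 2] for EVI flows. Our change of variable is analogous to Minty's parametrization of a monotone graph [Mi]. The computation in part (b) of the Lemma below adapts the two-time estimate of [MTV] and [LMTV, Lemma 3.1], and is given in full. The use of lower semicontinuity of $\operatorname{Dir}$ and of the test function $\psi$ below also follows [LMTV]. No result of that paper is assumed.

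## 2. Standard facts

We quote two properties of EVI flows [MS, Theorem 3.5].

* **(S1)** $d(S_ta,S_tb)\le d(a,b)$. In particular, $(t,a)\mapsto S_ta$ is jointly continuous.
* **(S2)** The function $t\mapsto E(S_ta)$ is nonincreasing on $[0,\infty)$.

Integrating (EVI) over $[0,t]$ and using (S2) gives $E(S_ta)\le E(b)+d^2(a,b)/(2t)$. Fix a point $o\in X$ with $E(o)<\infty$. Taking $b=o$ shows that $E(S_ta)$ is finite for $t>0$. Taking $a=o$ and $t=1$ gives
$$
E(b)\ge E(S_1o)-\tfrac12d^2(b,o)\qquad\text{for all }b\in X. \tag{2}
$$
So the negative parts of $E(u)$ and $E(u^b)$ are integrable for every $u\in H^1(\Omega,X)$.

We also quote three properties of the energy.

* **(D1)** $\operatorname{Dir}$ is lower semicontinuous on $L^2(\Omega,X)$ [KS, Theorem 1.6.1].
* **(D2)** For $X=\mathbb R$ one recovers the usual space $H^1(\Omega)$ with its usual trace, and $\operatorname{Dir}(f)=\frac12\int_\Omega|\nabla f|^2$ [BBM, KS]. By polarization,
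$$
\iint(f(x)-f(y))(g(x)-g(y))\,\mathrm d\mu_\varepsilon\longrightarrow\int_\Omega\nabla f\cdot\nabla g\qquad\text{for }f,g\in H^1(\Omega).
$$
* **(D3)** The trace is the essential limit of the map along almost every flow line of a vector field transversal to $\partial\Omega$. This is its definition [KS, §1.12].

Let $u\in H^1(\Omega,X)$ and $r\in H^1(\Omega)$, and let $\Phi$ map $X\times\mathbb R$ to $X$ or to $\mathbb R$. If $\Phi$ is Lipschitz, then $\Phi(u,r)\in H^1$, directly from the definition of $\operatorname{Dir}$. If $\Phi$ is continuous and $\Phi(u,r)\in H^1$, then (D3) gives
$$
\Phi(u,r)^b=\Phi(u^b,r^b). \tag{3}
$$

Finally, there is $\psi\in C^2(\overline\Omega)$ with $-\Delta\psi=1$ and $\psi|_{\partial\Omega}=0$ [GT, Theorem 6.14]. It is nonnegative by the maximum principle.

## 3. The stopped flow

Let $\delta>0$, $a\in X$ and $r\in\mathbb R$. The function $t\mapsto t-\delta E(S_ta)$ is increasing and upper semicontinuous on $[0,\infty)$, and it tends to $+\infty$. Hence there is a number $\tau=\tau_\delta(a,r)\ge0$ such that
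$$
\{t\ge0:\ r+\delta E(S_ta)\le t\}=[\tau,\infty). \tag{4}
$$
Define
$$
V_\delta(a,r)=S_\tau a\in X,\qquad F_\delta(a,r)=\frac{\tau-r}{\delta}\in\mathbb R .
$$

**Lemma.** *Write $\tau,V,F$ for the values at $(a,r)$, and $\tau',V',F'$ for the values at $(a',r')$.*

**(a)** $E(V)\le F\le\max\{E(a),-r/\delta\}$.

**(b)** *The maps $V_\delta$ and $F_\delta$ are Lipschitz on $X\times\mathbb R$, and*
$$
\tfrac12d^2(V,V')+(r-r')(F-F')+\delta(F-F')^2\le\tfrac12d^2(a,a'). \tag{5}
$$

**(c)** *If $r_\delta\to r\ge0$ as $\delta\to0$, then $V_\delta(a,r_\delta)\to S_ra$.*

**(d)** *For each $R\ge0$ there is a constant $C_R$ such that $d(V,o)\le d(a,o)+C_R$ whenever $\delta\le1$ and $r\le R$.*

*Proof.* (a) Since $\tau$ belongs to the set (4), we have $E(V)\le F$. If $0\le t\le s<\tau$, then $E(S_ta)\ge E(S_sa)>(s-r)/\delta$. Letting $s\uparrow\tau$ gives
$$
E(S_ta)\ge F\qquad\text{for }0\le t<\tau. \tag{6}
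$$
Thus $F\le E(a)$ if $\tau>0$. If $\tau=0$, then $F=-r/\delta$.

(b) By symmetry, assume $\tau'\le\tau$. By (EVI), (a) and (6),
$$
\frac12\frac{\mathrm d}{\mathrm dt}\,d^2(S_ta,V')\le E(V')-E(S_ta)\le F'-F\qquad\text{for a.e. }t\in(\tau',\tau).
$$
Integrating over this interval and using (S1), we get
$$
\tfrac12d^2(V,V')+(\tau-\tau')(F-F')\le\tfrac12d^2(S_{\tau'}a,S_{\tau'}a')\le\tfrac12d^2(a,a').
$$
This is (5), because $\tau-\tau'=(r-r')+\delta(F-F')$. Young's inequality applied to the mixed term of (5) gives the Lipschitz bound
$$
d^2(V,V')+\delta(F-F')^2\le d^2(a,a')+\delta^{-1}(r-r')^2 .
$$

(c) Fix $t>0$. Since $E(S_ta)$ is finite, $r_\delta+\delta E(S_ta)\to r$. So, for small $\delta$, (4) gives $\tau_\delta(a,r_\delta)\le t$ if $t>r$, and $\tau_\delta(a,r_\delta)>t$ if $t<r$. Hence $\tau_\delta(a,r_\delta)\to r$, and the claim follows from continuity of the flow.

(d) Put $T=R+|E(o)|$. By (S2) we have $r+\delta E(S_To)\le T$, so $\tau_\delta(o,r)\le T$. By (5) with $(a',r')=(o,r)$,
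$$
d(V,o)\le d(a,o)+d(V_\delta(o,r),o)\le d(a,o)+\max_{0\le t\le T}d(S_to,o).\qquad\blacksquare
$$

## 4. Proof of the theorem

**Step 1: the energy inequality.** For $r\in H^1(\Omega)$ and $\delta>0$, put
$$
v=V_\delta(u,r),\qquad f=F_\delta(u,r).
$$
Since $V_\delta$ and $F_\delta$ are Lipschitz, $v\in H^1(\Omega,X)$ and $f\in H^1(\Omega)$. Apply (5) to $(u(x),r(x))$ and $(u(y),r(y))$, integrate against $\mu_\varepsilon$, and use (D2). This gives
$$
\operatorname{Dir}(v)+\int_\Omega\nabla r\cdot\nabla f+\delta\int_\Omega|\nabla f|^2\le\operatorname{Dir}(u). \tag{7}
$$

**Step 2: Green's formula.** Let $\varphi$ be as in the theorem. Write $-\Delta\varphi=p-q$, where $p$ and $q$ are its positive and negative parts. Put $k=-\partial_\nu\varphi$, which is nonnegative. For $\lambda,\delta\in(0,1]$, choose
$$
r=\lambda\varphi+\sqrt\delta,\qquad\text{and set}\qquad E_\delta=\max\{E,-1/\sqrt\delta\}.
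$$
The term $\sqrt\delta$ serves only to accommodate negative values of $E$. By (3), $f^b=F_\delta(u^b,\sqrt\delta)$. So part (a) of the Lemma gives
$$
E(v)\le f\le E_\delta(u)\ \text{ in }\Omega,\qquad f^b\le E_\delta(u^b)\ \text{ on }\partial\Omega. \tag{8}
$$
Green's formula for $f\in H^1(\Omega)$ reads
$$
\int_\Omega\nabla\varphi\cdot\nabla f=\int_\Omega(p-q)f-\int_{\partial\Omega}kf^b .
$$
Insert this in (7), discard the term $\delta\int|\nabla f|^2$, divide by $\lambda$, and use (8):
$$
\int_\Omega p\,E(v)\le\int_\Omega q\,E_\delta(u)+\int_{\partial\Omega}k\,E_\delta(u^b)+\frac{\operatorname{Dir}(u)-\operatorname{Dir}(v)}{\lambda}. \tag{9}
$$
We use the convention $0\cdot\infty=0$. For now, the first integral on the right is allowed to be $+\infty$.

**Step 3: passing to the limit.** Part (d) of the Lemma, with $R=1+\max\varphi$, and (2) give
$$
d(v,o)\le G,\qquad E(v)\ge E(S_1o)-\tfrac12G^2,\qquad\text{where }G=d(u,o)+C_R\in L^2(\Omega). \tag{10}
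$$
These bounds do not depend on $\lambda$ or $\delta$.

Fix $\lambda$ and let $\delta\to0$. By part (c), $v\to w_\lambda:=S_{\lambda\varphi}u$ pointwise. By (10) and dominated convergence, $v\to w_\lambda$ in $L^2(\Omega,X)$ as well. If $w_\lambda$ has finite energy, then its trace is $S_0u^b=u^b$, by (3) with $\Phi(a,t)=S_{\max\{t,0\}}a$. Whether or not its energy is finite, (D1) and the minimality of $u$ therefore give
$$
\liminf_{\delta\to0}\operatorname{Dir}(v)\ge\operatorname{Dir}(w_\lambda)\ge\operatorname{Dir}(u).
$$
So the last term of (9) has nonpositive upper limit.

The function $E_\delta$ has the same positive part as $E$, and its negative part increases to that of $E$. Hence the two integrals on the right of (9) pass to the limit by monotone convergence. On the left we use the lower semicontinuity of $E$ and Fatou's lemma, which applies by (10). We obtain
$$
\int_\Omega p\,E(w_\lambda)\le\int_\Omega q\,E(u)+\int_{\partial\Omega}k\,E(u^b).
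$$
The maps $w_\lambda$ also satisfy the bounds (10), and $w_\lambda\to u$ pointwise as $\lambda\to0$. The same use of Fatou's lemma gives
$$
\int_\Omega p\,E(u)\le\int_\Omega q\,E(u)+\int_{\partial\Omega}k\,E(u^b). \tag{11}
$$

**Step 4: conclusion.** Take $\varphi=\psi$, so that $p=1$ and $q=0$. Then (11) shows that $\int_\Omega E(u)<\infty$. The negative part of $E(u)$ is integrable by (2), so $E(u)\in L^1(\Omega)$. For general $\varphi$, all three terms of (11) are now finite, and subtracting $\int_\Omega qE(u)$ gives (1). $\blacksquare$

## 5. Two remarks

These remarks are not needed for the proof.

**Consequences.** The $L^\infty$ and $L^p$ maximum principles of [LMTV] are deduced there from (1) by duality and linear elliptic estimates, and that deduction is unchanged. Their extension to local minimizers in the $L^2$ topology is also covered here. Indeed, we compared $u$ only with the maps $w_\lambda$, which converge to $u$ in $L^2$.

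**A comparison principle with no approximation.** The same Lemma gives the following directly.

*Let $u$ be harmonic, and let $h\in H^1(\Omega)$ be weakly superharmonic with $E(u^b)\le h^b$. Then $E(u)\le h$ almost everywhere.*

To see this, take $\delta=1$ and $r=-h$ in Step 1, and put $\theta=\tau_1(u,-h)=f-h\ge0$. By (4), $\tau_1(a,-c)=0$ exactly when $E(a)\le c$. So (3) gives $\theta\in H^1_0(\Omega)$ and $v^b=u^b$. Inequality (7) becomes
$$
\operatorname{Dir}(v)+\int_\Omega\nabla h\cdot\nabla\theta+\int_\Omega|\nabla\theta|^2\le\operatorname{Dir}(u).
$$
The first term is at least $\operatorname{Dir}(u)$, and the second is nonnegative. Hence $\theta=0$, which means $E(u)\le h$. Taking $h$ constant gives $\operatorname{ess\,sup}_\Omega E(u)\le\operatorname{ess\,sup}_{\partial\Omega}E(u^b)$.

## References

Statement numbers for [LMTV] and [St] refer to the arXiv versions.

[BM] A. Baradat, L. Monsaingeon, *Small noise limit and convexity for generalized incompressible flows, Schrödinger problems, and optimal transport*, Arch. Ration. Mech. Anal. 235 (2020).

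[BBM] J. Bourgain, H. Brezis, P. Mironescu, *Another look at Sobolev spaces*, in Optimal Control and Partial Differential Equations, IOS Press, 2001.

[Br] Y. Brenier, *Extended Monge–Kantorovich theory*, in Optimal Transportation and Applications, Lecture Notes in Math. 1813, Springer, 2003, 91–121.

[Ch] D. Chiron, *On the definitions of Sobolev and BV spaces into singular spaces and the trace problem*, Commun. Contemp. Math. 9 (2007).

[Fu] B. Fuglede, *The Dirichlet problem for harmonic maps from Riemannian polyhedra to spaces of upper bounded curvature*, Trans. Amer. Math. Soc. 357 (2005).

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[Is] T. Ishihara, *A mapping of Riemannian manifolds which preserves harmonic functions*, J. Math. Kyoto Univ. 19 (1979).

[KS] N. J. Korevaar, R. M. Schoen, *Sobolev spaces and harmonic maps for metric space targets*, Comm. Anal. Geom. 1 (1993).

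[La] H. Lavenant, *Harmonic mappings valued in the Wasserstein space*, J. Funct. Anal. 277 (2019); arXiv:1712.07528.

[LMTV] H. Lavenant, L. Monsaingeon, L. Tamanini, D. Vorotnikov, *Convex functions defined on metric spaces are pulled back to subharmonic ones by harmonic maps*, Calc. Var. Partial Differential Equations 63 (2024), article 54; arXiv:2107.09589.

[LS] A. Lytchak, S. Stadler, *Improvements of upper curvature bounds*, Trans. Amer. Math. Soc. 373 (2020); arXiv:1910.05287.

[Mi] G. J. Minty, *Monotone (nonlinear) operators in Hilbert space*, Duke Math. J. 29 (1962).

[MTV] L. Monsaingeon, L. Tamanini, D. Vorotnikov, *The dynamical Schrödinger problem in abstract metric spaces*, Adv. Math. 426 (2023).

[MS] M. Muratori, G. Savaré, *Gradient flows and Evolution Variational Inequalities in metric spaces. I: Structural properties*, J. Funct. Anal. 278 (2020); arXiv:1810.03939.

[Sh] V. A. Sharafutdinov, *The Pogorelov–Klingenberg theorem for manifolds homeomorphic to $\mathbb R^n$*, Siberian Math. J. 18 (1977).

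[St] K.-T. Sturm, *Gradient flows for semiconvex functions on metric measure spaces: existence, uniqueness and Lipschitz continuity*, Proc. Amer. Math. Soc. 146 (2018); arXiv:1410.3966.
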